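# Computing Almost-Optimal Modal Embeddings of Planar Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *modality* of a vertex in an embedding of a planar digraph is the number of switches between incoming and outgoing edges around it. An embedding is *$k$-modal* if no vertex has modality above $k$. Besa, Da Lozzo, and Goodrich proved that testing for a $k$-modal embedding is NP-complete for every even $k\ge 4$. We show that this hardness concerns only the last few alternations at each vertex.

First, we give a polynomial-time algorithm that computes a $(k+4)$-modal embedding of any planar digraph that has a $k$-modal one. The degrees are arbitrary, $k$ is part of the input, and each vertex may have its own bound. For $k=4$ we compute a $6$-modal embedding, which is best possible unless P = NP.

Second, we prove the structural theorem behind these algorithms: every planar graph is the union of a forest and a graph of bounded treewidth. It implies that any system of explicitly listed vertex constraints on the edge labels of a simple planar graph can be solved in polynomial time up to one wrong edge per vertex.

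Finally, we show that every planar digraph has a single embedding in which each vertex is within $12$ of its own minimum modality, and that $12$ cannot be lowered.

## 1 Introduction

Many drawing standards for digraphs limit how often incoming and outgoing edges may alternate around a vertex. Upward planar drawings need $2$-modal embeddings, and planar L-drawings need $4$-modal embeddings [6]. Larger modalities correspond to hybrid representations of clustered graphs [4]. The basic task in all these settings is to find, among the exponentially many embeddings of a planar digraph, one of small modality.

Besa, Da Lozzo, and Goodrich [4] showed that this task cannot be solved exactly in polynomial time, unless P = NP. That leaves open how close to the optimum one can get. For edge coloring [17] and minimum-degree spanning trees [13], the hardness disappears once a constant additive error is allowed. We prove that modality behaves in the same way.

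**Related Work.** Testing for a $2$-modal embedding reduces to planarity testing. In [4], $k$-Modality is shown NP-complete for every even $k\ge4$, already for maximum degree $k+3$. That paper also solves the case $k=4$ in linear time for maximum degree $6$, and the case of partial $2$-trees in $O((2k+4)!\,k^3n)$ time. Later work studies L-drawings of bimodal digraphs [1] and large bimodal subgraphs of a digraph with a fixed embedding [10]. We know of no earlier approximation guarantee for the modality.

The edges of a planar graph can be partitioned into three forests [14], into two forests and a forest of bounded degree [3], or into two graphs of treewidth at most two [11]. Baker's layering [2] finds a small edge set whose deletion leaves bounded treewidth, but this set may contain many cycles. We need a forest, and we are not aware of such a result in the literature. Our proof builds on Baker's layering. Reconciling conflicting embedding preferences at the nodes of an SPQR-tree was used by Chimani and Hliněný [7] for multiple edge insertion. Our exchange step is the classical 2-opt move [8].

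**Our results.**

- In polynomial time, we either report that given bounds on the modalities of the vertices cannot be met, or meet each of them up to an additive $4$ (Theorem 4). The error drops to $2$ if no split pair of a block has more than three split components.
- If all bounds are at most $4$, we achieve error $2$ on all planar digraphs (Theorem 5). Modalities are even, so this is optimal unless P = NP.
- Every simple planar graph has a forest whose deletion leaves bounded treewidth (Theorem 2). This gives a "one error per vertex" algorithm for arbitrary planar edge constraints (Theorem 3).
- We solve $k$-Modality exactly in $k^{O(t)}n$ time for planar digraphs of treewidth $t$ (Theorem 1). For $t=2$ this replaces the factorial in [4] by a polynomial.
- All vertices can be brought simultaneously within $12$ of their individual optima, and $12$ is tight (Theorem 6).

For $k\ge 6$ we do not determine whether the best polynomial-time error is $2$ or $4$.

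## 2 Definitions

**Digraphs and words.** Throughout, $G$ is a connected planar digraph without loops, and $n=|V(G)|+|E(G)|$. An *embedding* is the rotation system of a crossing-free drawing on the sphere. At a vertex, we write $0$ for an incoming edge and $1$ for an outgoing edge.

For a nonempty binary word $w$, let $\operatorname{alt}(w)$ be the number of pairs of consecutive distinct letters. Let $\operatorname{cyc}(w)$ be the same number when $w$ is read circularly. Deleting letters increases neither number. Moreover, $\operatorname{cyc}(w)$ is even and
$$\operatorname{cyc}(w)=\min_{c\in\{0,1\}}\operatorname{alt}(c\,w\,c)\le \operatorname{alt}(w)+1 .$$

**Modality.** The *modality* of $v$ is $\operatorname{cyc}(w)$, where $w$ is the word read around $v$. Let $m$ assign to each vertex an even integer between $0$ and $k$. An embedding *satisfies* $m$ if each $v$ has modality at most $m(v)$. The following problem is from [4], and $k$-Modality is its special case $m\equiv k$.

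> **Problem:** $k$-MaxModality
> **Input:** A planar digraph $G$ and bounds $m$ as above.
> **Question:** Does some embedding of $G$ satisfy $m$?

We may assume $k=O(n)$. We also assume $m\ge2$, since whether a vertex has modality $0$ does not depend on the embedding.

**Edge constraints.** An *edge-CSP* on a graph has one variable per edge. Each vertex has an explicit list of allowed tuples of values for its incident edges. We use the following standard fact [5, 12].

**Fact 1.** *An edge-CSP on a graph of treewidth $t\ge1$, with at most $\ell\ge2$ tuples per list, can be solved in time $\ell^{O(t)}$ times its size.*

## 3 Implications on Minimum Modality and Hybrid Representations

Let $\kappa(G)$ be the least positive even $k$ for which $G$ has a $k$-modal embedding.

**Corollary 1.** *An embedding of modality at most $\min\{\kappa(G)+4,\ \frac53\kappa(G)\}$ can be computed in polynomial time.*

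*Proof.* Test $k=2$ exactly. Then apply Theorem 5 for $k=4$ and Theorem 4 for $k=6,8,\dots$, and stop at the first success. This happens for some $k\le\kappa(G)$. ∎

No ratio below $3/2$ is achievable unless P = NP, because $4$-Modality is NP-hard.

Let $\mathcal C$ be a flat clustered graph whose clusters are cliques on at most two vertices. Lemmas 1 and 3 of [4] construct in linear time a digraph with two properties. It has a $6$-modal embedding exactly when $\mathcal C$ has a planar NodeTrix representation. It has a $2c$-modal embedding exactly when $\mathcal C$ has a clique-planar representation by $c$-combs. The correspondences are constructive, so Theorems 4 and 5 give the following.

**Corollary 2.** *If $\mathcal C$ has a clique-planar representation by $c$-combs, then one by $(c+2)$-combs can be found in polynomial time. For $c=2$, one can find a representation by $3$-combs, as well as a planar NodeTrix representation.*

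## 4 Reconciling Embedding Choices

In this section we describe embeddings by choices that each affect only two vertices. We then bound the price of a disagreement between these two vertices.

### 4.1 Simply-Connected Graphs

**Lemma 1.** *Fix an embedding of each block of $G$, and let $d_B(v)$ be the modality of $v$ in block $B$. Put $d(v)=0$ if $v$ is a source or a sink, and otherwise*
$$d(v)=2+\sum_{B\ni v}\max\{0,\,d_B(v)-2\}.\tag{1}$$
*Every embedding of $G$ that induces the fixed embeddings has modality at least $d(v)$ at $v$. One with modality exactly $d(v)$ at every $v$ can be computed in linear time.*

*Proof.* Put $x(w)=\max\{0,\operatorname{cyc}(w)-2\}$. We claim that $x(ww')\ge x(w)+x(w')$. This is clear if one of the words is constant. Otherwise it follows from
$$\operatorname{cyc}(ww')\ge\operatorname{alt}(w)+\operatorname{alt}(w')\ge\operatorname{cyc}(w)+\operatorname{cyc}(w')-2.$$
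Distinct blocks do not interleave around $v$, so the edges of some block are consecutive. The lower bound follows by induction.

For the upper bound, attach the blocks one at a time along the BC-tree. At the shared vertex, the two circular words may be opened anywhere. If neither is constant, open them as $0\cdots1$ and $1\cdots0$. If one is constant, place it next to an equal letter of the other, provided there is one. In every case $x(ww')=x(w)+x(w')$. ∎

### 4.2 Biconnected Graphs

**Joints and frames.** We use the SPQR-tree [9] of each block in the following form. Every node has an ordered pair of *poles* $(u,v)$ and a *pertinent graph*. Two kinds of nodes alternate.

- A *joint* is a parallel composition of one or more child frames with the same poles.
- A *frame* is either a single edge of $G$, or has a simple plane *skeleton* that becomes a cycle or a simple triconnected graph when the *parent edge* $uv$ is added. Each skeleton edge stands for a child joint. The embedding of this extended skeleton is fixed once and for all.

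Thus frames are the Q-, S-, and R-nodes. Joints are the P-nodes, together with trivial P-nodes inserted between adjacent frames. The root is a joint whose poles are the ends of a chosen *reference edge*. Its children are all the split components of this pair, including the edge itself.

The *pole graph* $H$ has vertex set $V(G)$ and one edge $uv$ for each joint with poles $u,v$, over all blocks. We identify joints with edges of $H$. Distinct joints have distinct pairs of poles, so $H$ is simple. Each edge of $H$ can be drawn alongside the pertinent graph of its joint, so $H$ is planar.

**Arrangements and views.** An *arrangement* of a joint orders its children from left to right and says which of their pertinent graphs are mirrored. Choosing an arrangement for every joint embeds every block, and all embeddings of the blocks arise in this way. The *word* of a node at a pole lists, from left to right, the edges of its pertinent graph at that pole.

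Rearranging a joint preserves or reverses the rotation, within its block, of each vertex other than its poles. Hence $d_B(v)$ depends only on the arrangements of the joints with pole $v$. By induction on the tree, so do all words at $v$.

A *view* $\alpha_v$ of $v$ is a choice of arrangements for the joints with pole $v$. We write $d(\alpha_v)$ for the resulting value $d(v)$ of Lemma 1. The views of $u$ and $v$ may *disagree* on the joint $uv$.

**Lemma 2.** *Let $J$ be a joint with poles $u,v$, and let $\alpha_u,\alpha_v$ be views. In polynomial time one can find an arrangement of $J$ whose adoption by both views does not increase $d(\alpha_v)$ and increases $d(\alpha_u)$ by at most $4$. The increase is at most $2$ if $\{u,v\}$ has at most three split components in its block.*

*Proof.* By (1), it suffices to consider the modalities in the block of $J$. Each child of $J$ has a word at $u$, determined by $\alpha_u$, and a word at $v$, determined by $\alpha_v$. Call this pair of words an *item*. If $J$ is not the root, there is one more item: at each pole, the remainder of the circular word, read onward from the right end of the word of $J$.

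An item has two *ends* in $\{0,1\}^2$, namely the pair of its first letters and the pair of its last letters. A *tour* is a circular order of the items, each traversed in one of its two directions. Up to reversal, the tours are exactly those given by the arrangements of $J$. Between consecutive items, a tour *jumps* from one point of $\{0,1\}^2$ to another, possibly the same.

Let $c_u$ count the jumps that change the $u$-coordinate, and define $c_v$ likewise. The modality of $u$ is $c_u$ plus a term independent of the tour, and the same holds for $v$.

Start with the tour chosen by $\alpha_v$. If $c_u\ge5$, then two jumps $p\to q$ and $p\to q'$ start at the same point and both change the $u$-coordinate. Reverse the part of the tour between them. The two jumps become $p\to p$ and $q\to q'$, and all other jumps keep their endpoints. This lowers $c_u$ by $2$. By the triangle inequality, it does not raise $c_v$. Repeating the move gives $c_u\le4$, which proves the first statement.

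With at most three items, every tour has $c_u\le3$. Since modalities are even, the increase is then at most $2$. ∎

**Lemma 3.** *Suppose that every vertex has a view, and that each joint on which its poles disagree is charged to one of them. Let $f(v)$ be the number of joints charged to $v$. In polynomial time one can compute an embedding of $G$ in which each $v$ has modality at most $d(\alpha_v)+4f(v)$. The factor $4$ becomes $2$ if no split pair of a block has more than three split components.*

*Proof.* Apply Lemma 2 to the charged joints one at a time, using the current views, with the charged pole in the role of $u$. A step changes the arrangement of no other joint. In the end all views agree, and Lemma 1 applies. ∎

## 5 Partial $t$-Trees

Let $F\subseteq E(H)$. An *$F$-solution* is a family of views, with $d(\alpha_v)\le m(v)$ for all $v$, that agree on every joint outside $F$. By Lemma 1, an embedding satisfying $m$ yields an $F$-solution, and the converse holds for $F=\emptyset$. In this section we compute $F$-solutions, assuming that $H-F$ or $G$ has treewidth at most $t$, where $t\ge1$.

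**Tables.** Let $\mu$ be a node with poles $u,v$. A *partial solution* for $\mu$ gives each vertex of its pertinent graph a view restricted to the joints in the subtree of $\mu$. These views must agree outside $F$. Each non-pole vertex $x$ must have modality at most $m(x)$ in the pertinent graph, according to its own view.

The *table* $S(\mu)$ is a variant of the sets of embedding tuples of [4]. It consists of the tuples $(p,q,a,b)$, with $p,q\in\{0,1\}^2$ and $0\le a,b\le k$, for which some partial solution has words $w_u,w_v$ at the poles with
$$\operatorname{alt}(p_u\,w_u\,q_u)\le a\qquad\text{and}\qquad\operatorname{alt}(p_v\,w_v\,q_v)\le b.$$
We call $a$ and $b$ the *counts* at $u$ and $v$. The table of a single edge is immediate. The next two lemmas assume that the tables of the children are known.

**Lemma 4.** *The table of a joint $J$ with $h$ children can be computed in $O(k^4h)$ time.*

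*Proof.* Suppose $J\notin F$. We claim that $(p,q,a,b)\in S(J)$ exactly when one can choose a tuple $(p_i,q_i,a_i,b_i)$ for each child so that:

- $\sum a_i\le a$ and $\sum b_i\le b$; and
- the multigraph on $\{0,1\}^2$ with edges $p_iq_i$ has an Euler trail from $p$ to $q$.

Given a partial solution, insert between consecutive children a copy of the last letters of the left one. This adds no alternation and splits the counts among the children. Conversely, an Euler trail specifies an order and a direction for the children, and deleting the inserted letters adds no alternation.

If $J\in F$, the two poles choose their arrangements separately. So we require an Euler trail in each coordinate separately.

The existence of these trails depends only on whether each possible edge has multiplicity zero, odd, or positive and even. Scan the children, keeping this constant amount of information and the two sums. There are $O(k^2)$ states and $O(k^2)$ tuples per child. ∎

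**Lemma 5.** *The table of a frame $N$ with $h$ children can be computed in $k^{O(t)}h$ time.*

*Proof.* We have $(p,q,a,b)\in S(N)$ exactly when one can label the angles of the extended skeleton with letters, and choose a tuple for each skeleton edge, so that:

1. the angles at the parent edge carry $p$ on the left side of the skeleton and $q$ on its right side;
2. the two points in the tuple of each edge are the labels of the angles on its left and on its right;
3. the counts at a vertex $x$ sum to at most $m(x)$ if $x$ is not a pole, to at most $a$ if $x=u$, and to at most $b$ if $x=v$.

Indeed, given a partial solution, label each angle not fixed by condition 1 with a letter next to it in the view of its vertex. Conversely, combine the partial solutions of the children and delete the labels.

To make condition 3 local, number the skeleton edges around each vertex in rotation order. At the angle following the $j$-th edge, also store the sum of the first $j$ counts. Each angle is now a variable with at most $2k+2$ values. Each skeleton edge gives a constraint on its four angles. The parent edge gives one constraint at each pole, on two angles.

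For a child $J$, let $H_J$ be the subgraph of $H$ formed by the joints in the subtree of $J$. Call $J$ *loose* if its poles lie in different components of $H_J-F$. In that case we may take the views in one component from one partial solution and all other views from another. Hence $S(J)$ is the Cartesian product of its projections onto the two poles. We split its constraint into two constraints on two angles each.

Let $R$ be the plane graph formed by the skeleton edges that are not loose. Each of them is represented by a path in $H_J-F$ and by a path in its pertinent graph. So $R$ is a minor of both $H-F$ and $G$, and has treewidth at most $t$.

Every angle occurs in two constraints, so we have an edge-CSP. Its graph is a subdivision of the medial graph of $R$, together with disjoint cycles. The medial graph of a connected plane graph with at least two edges has carving-width twice the branchwidth of that graph [16]. Therefore our edge-CSP has treewidth $O(t)$. Apply Fact 1 for each of the $O(k^2)$ candidate tuples. ∎

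**Lemma 6.** *In $k^{O(t)}n$ time one can find an $F$-solution or report that none exists.*

*Proof.* Root the block structure of $G$ at a vertex and process the blocks bottom-up. For a block $B$ with top vertex $u$, choose a reference edge $uv$ and compute all tables. Among the tuples $(p,p,a,b)$ of the root with $b\le m(v)$, take one with least $a$. It gives a solution for $B$ that meets the current bounds at all vertices except $u$, and has least modality at $u$.

Subtract $\max\{0,a-2\}$ from $m(u)$. Reject if there is no such tuple or if $m(u)$ drops below $2$. This is correct because, by (1), $B$ and the blocks below it affect the rest of $G$ only through this term. ∎

Taking $F=\emptyset$, and recalling that planar graphs have treewidth $O(\sqrt n)$, we obtain the following.

**Theorem 1.** *$k$-MaxModality can be solved in $k^{O(t)}n$ time for planar digraphs of treewidth $t$, and in $k^{O(\sqrt n)}$ time for all planar digraphs.*

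## 6 Deleting a Forest from a Planar Graph

In this section $H$ is any simple planar graph. We look for a forest $F$ such that $H-F$ has bounded treewidth. By adding edges, we may assume that $H$ is a triangulation of the sphere.

**Layers.** Fix a BFS tree with root $r$ and layers $L_0,L_1,\dots$. The *inside* of a cycle that avoids $r$ is its open side not containing $r$.

For $i\ge1$, remove from the sphere a thin neighborhood of the part of the tree in layers $0,\dots,i$, leaving $L_i$ on the boundary. This shows that $H[L_{\ge i}]$ is drawn in a closed disk $D_i$ whose boundary meets the drawing exactly in $L_i$. Order $L_i$ linearly along this boundary.

Fix $i\ge4$ and let $K$ be a component of $H[L_{>i}]$. Every vertex of its neighborhood $N(K)\subseteq L_i$ has a neighbor in $K$ and one in the connected set $L_{<i}$. So $N(K)$ is a minimal separator. In a triangulation, such a set induces a cycle with one component on each side. Thus $N(K)$ induces a cycle $C_K$, and the vertices inside $C_K$ are exactly those of $K$. As $C_K$ lies in $D_i$, it visits its vertices $w_1<\dots<w_\ell$ in this order.

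**The construction.** We define a vertex set $X_K$ and an edge set $F_K$. There are two easy cases, in both of which $F_K=\emptyset$.

- If $\ell\le7$, let $X_K=N(K)$.
- Otherwise, if $K$ is inside a triangle with vertices in $L_{i-1}\cup L_i$, let $X_K$ be the vertex set of that triangle.

In the remaining case, call $K$ *exposed*. Let $W=\{w_3,\dots,w_{\ell-2}\}$. Let $X_K$ consist of $w_1,w_2,w_{\ell-1},w_\ell$, the BFS parent of $w_1$, and the first and last neighbors of $W$ in $L_{i-1}$. Let $Y$ be the set of neighbors of $W$ outside $K\cup N(K)\cup X_K$. Since $Y\subseteq L_{\ge i-1}$, the tree path from $w_1$ to $r$ avoids $W\cup Y$.

For $w_j,w_{j+1}\in W$, consider the triangles $yw_jw_{j+1}$ with $y\in Y$. The tree path from $w_1$ shows that $K$ is outside each of them. Hence their insides all lie on the same side of the edge $w_jw_{j+1}$, and are nested. If such triangles exist, let $y_j$ be the apex of the largest one. Call its inside $\Pi_j$ a *pocket*. We have:

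- **(P1)** $\Pi_j$ contains no vertex of $K\cup N(K)\cup L_{<i}$. It contains a vertex of $L_i$ only if $y_j\in L_{i-1}$.
- **(P2)** No apex $y_h$ lies in a pocket of $K$, and the pockets of $K$ are disjoint.

For (P1), note that $K$ is outside the triangle, and that the tree path from any vertex of $\Pi_j$ meets the triangle in a lower layer. For (P2), if $h\ne j$ then $y_h$ has a neighbor in $W$ strictly outside the $j$-th triangle, so $y_h\notin\Pi_j$. Thus neither triangle enters the inside of the other, and the two insides are disjoint.

Let $U$ consist of $W$ and all vertices in pockets. Let $F_K$ be the set of edges between $U$ and $Y\setminus U$.

**Lemma 7.** *The set $F_K$ is a forest with endpoints in $L_{i-1}\cup\dots\cup L_{i+2}$. Moreover, $|X_K|\le7$, and $X_K$ meets every path of $H-F_K$ from $K$ to $L_{\le i-2}$.*

*Proof.* The easy cases are immediate, so let $K$ be exposed. The claim on the layers follows from (P1) and $Y\subseteq L_{i-1}\cup L_i\cup L_{i+1}$.

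Every edge leaving $K\cup U$ ends in $X_K$ or belongs to $F_K$. Also, $K\cup U$ is disjoint from $L_{<i}$. This proves the separation claim.

We next show that the neighbors in $W$ of any $y\in Y$ are consecutive. Suppose that $y$ is adjacent to $w_j,w_l\in W$, and let $j<h<l$. The path $w_jyw_l$ and a path through $K$ form a cycle separating $w_h$ from $w_1$. The tree path from $w_1$ avoids this cycle, so the tree path from $w_h$ meets it. It can do so only in $y$. As $y\in L_{\ge i-1}$, it follows that $y$ is the parent of $w_h$.

A vertex in $\Pi_j$ has no $F_K$-neighbor other than $y_j$. So a cycle of $F_K$ would alternate between $W$ and $Y\setminus U$. Replace each of its segments $w_jyw_l$ by the subpath of $w_3\cdots w_{\ell-2}$ from $w_j$ to $w_l$. Two consecutive vertices of $W$ have at most one common neighbor in $Y\setminus U$, because the others lie in a pocket. Hence these subpaths are edge-disjoint. They form a nontrivial closed trail in a path, which is impossible. ∎

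**Lemma 8.** *For distinct components $K,K'$ of $H[L_{>i}]$, the forests $F_K$ and $F_{K'}$ have no common endpoint.*

*Proof.* We may assume that both are exposed. Primed symbols refer to $K'$. We first show that $W\cup Y$ and $W'\cup Y'$ are disjoint.

*Layers $i$ and above.* For an edge $xy$ with $x<y$ in $L_i$, let $\Gamma(xy)$ be the part of $D_i$ between this edge and the boundary arc from $x$ to $y$. We include the open arc and exclude the edge and its ends. The region $\Gamma(w_1w_\ell)$ consists of the inside of $C_K$, the interior of the path $w_1\cdots w_\ell$, and the regions $\Gamma(w_jw_{j+1})$.

The regions $\Gamma(w_1w_\ell)$ and $\Gamma(w'_1w'_{\ell'})$ are distinct, since $C_K$ and $C_{K'}$ have disjoint insides. By planarity they are disjoint or nested. If the second lies in the first, then it lies in some $\Gamma(w_jw_{j+1})$, since $C_K$ is induced. By symmetry, we may therefore assume that $\Gamma(w'_1w'_{\ell'})$ contains no vertex of $N(K)$.

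Let $z\in(W'\cup Y')\cap L_{\ge i}$. Then $z$ lies in $W'$ or in some $\Gamma(w'_jw'_{j+1})$ with $2\le j\le \ell'-2$. In both cases, $z$ and all its neighbors in $L_{\ge i}$ lie in $\Gamma(w'_1w'_{\ell'})$. Thus $z\notin W\cup Y$.

*Layer $i-1$.* Suppose that $z\in Y\cap Y'\cap L_{i-1}$. The sets $W$ and $W'$ are connected and disjoint. By the choice of $X_K$ and $X_{K'}$, each has neighbors in $L_{i-1}$ both before and after $z$.

Add to $H[L_{\ge i-1}]$ the boundary arcs of $D_{i-1}$, and a vertex $o$ outside the disk adjacent to all of $L_{i-1}$. The resulting graph is planar. Yet it has a $K_{3,3}$ minor: one side has branch sets $W$, $W'$, $\{o\}$, and the other has $\{z\}$, the vertices before $z$, and the vertices after $z$. This is a contradiction.

*Pockets.* Suppose that a vertex of $W'\cup Y'$ lies in a pocket $\Pi_j$ of $K$. It is equal or adjacent to some $w'\in W'$. By the above, $w'$ is not on the bounding triangle, so $w'\in\Pi_j$. By (P1), the triangle has its vertices in $L_{i-1}\cup L_i$. It is therefore disjoint from $K'$, and so $K'$ is inside it. This contradicts the fact that $K'$ is exposed.

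The same holds with $K$ and $K'$ exchanged. Hence the bounding triangles of each avoid the pockets of the other, and the pockets are disjoint. It follows that $U\cup Y$ and $U'\cup Y'$ are disjoint. ∎

**Theorem 2.** *Given a simple planar graph $H$ and an integer $s\ge1$, one can compute in polynomial time a forest $F\subseteq E(H)$ with at most $|V(H)|/s$ edges such that $H-F$ has treewidth $O(s)$.*

*Proof.* Consider the forests $F_K$ for all positive multiples $i$ of $4$. They are pairwise vertex-disjoint by Lemmas 7 and 8. Split these values of $i$ into $s$ classes modulo $4s$. Let $I$ be the class whose forests have the fewest edges in total, and let $F$ be the union of these forests. It remains to bound the treewidth.

Suppose that $H-F$ has treewidth at least $cs$, for a sufficiently large constant $c$. By the linear grid theorem for planar graphs [15], it contains a subdivided wall with $2(4s+17)+1$ disjoint concentric cycles and eight disjoint paths that each meet all of these cycles. Keep the cycles on a side of the middle one that does not contain $r$. We get cycles $Z_1,\dots,Z_{4s+17}$ avoiding $r$, each inside the previous one.

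Let $d_j$ be the lowest layer met by $Z_j$. Every tree path from inside $Z_j$ meets $Z_j$, so $0<d_1<d_2<\cdots$. Choose $i\in I$ with $d_8+2\le i\le d_8+4s+1$. Each of $Z_1,\dots,Z_8$ meets $L_{\le i-2}$. Also $d_{4s+10}>i$. So all vertices on or inside $Z_{4s+10}$, including those of the last eight cycles, lie in one component $K$ of $H[L_{>i}]$.

Since $|X_K|\le7$, the set $X_K$ misses one of the first eight cycles, one of the last eight, and one of the eight paths. Their union contains a path of $H-F$ from $K$ to $L_{\le i-2}$ that avoids $X_K$. This contradicts Lemma 7. ∎

**Theorem 3.** *Given an edge-CSP on a simple planar graph, one can in polynomial time either report correctly that it has no solution, or assign values to the edges so that the tuple at each vertex differs from an allowed tuple in at most one position.*

*Proof.* Take $F$ from Theorem 2 with $s=1$. Using Fact 1, choose an allowed tuple at every vertex so that the choices agree on all edges outside $F$. If this is impossible, there is no solution. Otherwise root each tree of $F$, and give each of its edges the value chosen by the parent end. A vertex can be overruled only on the edge to its parent. ∎

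Simplicity is needed here. If every edge is replaced by three copies that are required to be equal, then an assignment as in Theorem 3 yields an exact solution.

## 7 Polynomial-Time Algorithms with Additive Error

### 7.1 Arbitrary Bounds

Lemmas 3 and 6 and Theorem 2 combine to give our main result.

**Theorem 4.** *There is a polynomial-time algorithm that, given a planar digraph $G$ and arbitrary even bounds $m$, either reports correctly that no embedding satisfies $m$, or returns an embedding that satisfies $m+4$. If no split pair of a block has more than three split components, the embedding satisfies $m+2$. For each fixed $\varepsilon>0$, one can also ensure that at most $\varepsilon|V(G)|$ vertices exceed their bound.*

*Proof.* Apply Theorem 2 to the pole graph $H$ with $s=\lceil1/\varepsilon\rceil$, and run Lemma 6 on the resulting forest $F$. This takes $k^{O(s)}n+n^{O(1)}$ time. If there is no $F$-solution, then no embedding satisfies $m$.

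Otherwise, root each tree of $F$ and charge each of its edges to the child end. Every vertex is charged at most once, and at most $\varepsilon|V(G)|$ vertices are charged at all. Apply Lemma 3. ∎

### 7.2 The Optimal Error for 4-MaxModality

To reach error $2$ for all digraphs when $k=4$, we work in one frame at a time and charge only certain vertices.

**Lemma 9.** *Let $A$ be a planar graph of maximum degree at most $4$. In polynomial time one can find an edge set $D$ such that $A-D$ has treewidth $O(1)$, and charge each edge of $D$ to an end of degree at least $3$, with no vertex charged twice.*

*Proof.* Start with the partition of $V(A)$ into singletons. While possible, merge two adjacent classes if at most four edges leave their union. At the end, no two classes are joined by two edges, and at least three edges leave every class that has a neighbor. The classes are connected, so the quotient graph is simple and planar. Let $F$ be its forest from Theorem 2 with $s=1$.

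The graph $A-F$ has bounded treewidth. To see this, call a vertex of a class a *boundary vertex* if it is incident to an edge leaving the class. In a tree decomposition of the quotient minus $F$, replace each class by its at most four boundary vertices. Then attach the binary merge tree of each class to a bag that contained it. The bag of a merge holds the at most eight boundary vertices of the two merged classes.

Root the trees of $F$, and assign each $e\in F$ to its child class $Q$. Walk from $e$ into $Q$, through vertices of degree $2$, until reaching a vertex $x$ of another degree. Since $Q$ is connected and at least three edges leave it, the walk stays in $Q$ and $\deg(x)\ge3$. Put the last edge of the walk, possibly $e$ itself, into $D$ and charge it to $x$. Every edge of $F\setminus D$ is a bridge of $A-D$. So $A-D$ also has bounded treewidth. ∎

**Theorem 5.** *If $m\le4$, one can in polynomial time either report correctly that no embedding satisfies $m$, or return an embedding that satisfies $m+2$.*

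*Proof.* Use the tables of Section 5 with $F=\emptyset$ and $k=4$, so that partial solutions are embeddings. For each node $\mu$ we compute a set of tuples $\widetilde S(\mu)\supseteq S(\mu)$. With each tuple we store a *witness*. This is an embedding of the pertinent graph that meets the two inequalities of the tuple and satisfies $m+2$ at every non-pole vertex. Single edges are immediate. For a joint, apply the rule of Lemma 4 to the sets $\widetilde S$ of its children.

Consider a frame $N$ and a candidate tuple $(p,q,a,b)$. We try to select one of the $O(1)$ stored witnesses for each child. The selection should meet the inequalities of the tuple at the poles, and the bound $m$ at the other skeleton vertices. If the tuple is in $S(N)$, such a selection exists by conditions 1–3 in the proof of Lemma 5.

Call a skeleton edge *mixed at* an end $x$ if its pertinent graph has both incoming and outgoing edges at $x$. If it is not mixed at $x$, its word at $x$ is the same in every witness. If it is, that word has at least one alternation. So we discard the candidate if some vertex has more than four mixed edges.

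Let $A$ be the graph of the skeleton edges that are mixed at both ends. The selection problem is an edge-CSP on $A$, since the witness of any other edge matters to at most one vertex. Remove every witness whose word has more than two alternations at an end of degree at least $3$ in $A$. No valid selection uses such a witness.

Take $D$ from Lemma 9, and drop from it the at most two edges charged to the poles. The treewidth of $A-D$ remains bounded. Using Fact 1, let each vertex choose witnesses that meet its own constraint, with agreement required on $A-D$. If this is impossible, the candidate is not in $S(N)$, and we discard it. Otherwise, give each edge of $D$ the witness chosen by the end to which it is not charged.

A charged vertex has one word replaced. The old word has at least one alternation and the new word has at most two. At most two further alternations appear at the ends of the word. So the modality rises by at most $3$, and by parity by at most $2$. The poles keep their choices. We thus have a witness, and we add the candidate to $\widetilde S(N)$.

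Finally, process the blocks as in Lemma 6, with $\widetilde S$ in place of $S$. Suppose that some embedding satisfies $m$. By induction, the amount subtracted for each block is at most the corresponding term of (1) in that embedding, so we do not reject. If we do not reject, each vertex exceeds its reduced bound by at most $2$, and only in the one block of which it is a non-top vertex. Lemma 1 then gives an embedding satisfying $m+2$. ∎

## 8 Simultaneously Near-Optimal Vertices

Let $\lambda(v)$ be the least modality of $v$ over all embeddings of $G$. Different vertices may need different embeddings to attain their minima.

**Theorem 6.** *Every planar digraph has an embedding that satisfies $\lambda+12$. Infinitely many simple planar digraphs have no embedding that satisfies $\lambda+10$.*

*Proof.* Give each vertex $v$ a view with $d(\alpha_v)=\lambda(v)$. The pole graph is a union of three forests [14]. So its edges can be charged to their ends with at most three charges per vertex. Lemma 3 gives the upper bound.

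For the lower bound, take a triangulation $T$ with $\nu\ge13$ vertices. In each face, add a vertex with edges directed to the three corners. This gives a triangulation $T^+$. Replace each edge $uv$ of $T$ by four parts in parallel:

- an edge $u\to v$;
- a path $v\to w\to u$;
- two copies of the graph with edges $x\to u$, $x\to v$, $u\to y$, $v\to y$, $x\to y$.

The vertices $w,x,y$ are new each time.

Since $T^+$ is triconnected, in every embedding the edges of each gadget at $u\in V(T)$ are consecutive and flanked by two incoming edges. The modality of $u$ is therefore the sum, over its gadgets, of $\operatorname{alt}(0\,w_u\,0)$, where $w_u$ is the word of the gadget at $u$. Each term is at least $2$. All terms at $u$ equal $2$ if the parts are arranged to read $0,\,01,\,1,\,10$. Thus $\lambda(u)=2\deg_T(u)$.

In the terms of Lemma 2, two parts of a gadget have ends $00$ and $11$, one has both ends at $10$, and one has both ends at $01$. The gadget's total contribution to $u$ and $v$ is the Hamming length of a closed walk from $00$ through the four parts. Traversing the two parts with ends $00$ and $11$ costs $4$. Visiting $10$ and $01$ costs at least $4$ more, whether or not the visits are consecutive.

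Each gadget thus contributes at least $8$ to the sum of the modalities, but only $4$ to the sum of the values $\lambda$. The total excess over $V(T)$ is at least $4(3\nu-6)>10\nu$. So some vertex has excess greater than $10$. ∎

## 9 Conclusions

The minimum modality of a planar digraph can be approximated in polynomial time within an additive $4$. For $k=4$ the error is $2$, which is optimal unless P = NP. The proofs rest on two facts: a disagreement at one split pair costs only a constant number of alternations, and one disagreement per vertex suffices to reach bounded treewidth.

Two questions remain. The first is whether error $2$ is achievable for all planar digraphs when $k\ge6$. The gadget of Theorem 6 shows that the constant $4$ in Lemma 2 is tight, so this would need another idea. The second is the least treewidth that can be guaranteed by deleting a forest from a planar graph. Our bound is a large constant, and it determines the exponent of $k$ in the running time of Theorem 4.
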